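\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tb}{\operatorname{tb}}
\newcommand{\slk}{\operatorname{sl}}

\begin{document}

\title{Cables that bound complex or Lagrangian discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a knot and let $p\ge2$ and $q\ge1$ be coprime. We prove that the cable $K_{p,q}$ bounds a complex disc in the four-ball if and only if $q=1$ and $K$ bounds such a disc. The same holds for Lagrangian discs. This settles the complex and the Lagrangian versions of the question whether a knot with a slice $(p,1)$-cable is slice. We also show that a connected sum is Lagrangian slice only if both summands are.
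\end{abstract}

A slice disc for a knot gives slice discs for its $(p,1)$-cables. This note shows that the implication can be reversed for complex and for Lagrangian discs. The idea is to remove the disc from a blown-up ball, so that a reducible surgery on the cable acquires a symplectic filling, and then to cut that filling down until it gives information on the companion. The argument is short because the analysis is contained in theorems of Eliashberg, Mark--Tosun, and Christian--Menke.

Section \ref{sec:intro} has the statements and Section \ref{sec:proof} the proofs. Section \ref{sec:remarks} gives an application to the left column of the Homfly polynomial and lists what the method does not reach.

\section{Introduction}\label{sec:intro}

Let $\beta$ be a braid on $n$ strands with exponent sum $w$. Its closure is a transverse link in the standard contact $S^3$, with self-linking number $\slk=w-n$. The lower Morton--Franks--Williams (MFW) estimate \cite{fw,morton} says that $w-n+1$ is at most the lowest $v$--degree of the Homfly polynomial $P_{\widehat\beta}(v,z)$. K\'alm\'an \cite{kalman} showed that the coefficient of $v^{w-n+1}$ reappears at the other end of the polynomial once a full twist $\Delta^2$ is added to $\beta$. His interest in this \emph{left column} came from its geometric meaning: by Rutherford \cite{rutherford}, the coefficient of $v^{\tb+1}$ counts the oriented rulings of a Legendrian representative.

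Rulings are combinatorial stand-ins for Lagrangian surfaces in $B^4$, and one would like to know when an actual surface is present. We consider discs. Call a knot type \emph{Lagrangian slice} if one of its Legendrian representatives bounds a Lagrangian disc in the standard $B^4$. That representative has $\tb=-1$ \cite{chantraine}. Call a knot type \emph{complex slice} if it bounds a piece of a complex curve in $B^4$ which is a smooth disc. By \cite{rudolph83,rudolph93,bo}, this is equivalent to being slice and quasipositive, and also to having a transverse representative that bounds a symplectic disc. The transverse push-off of the boundary of a Lagrangian disc bounds a symplectic disc \cite{el95}, so
\[
\text{Lagrangian slice}\ \Longrightarrow\ \text{complex slice}\ \Longrightarrow\ \text{smoothly slice}.
\]

The cable $K_{p,q}$ winds $p$ times along $K$ and $q$ times around it. Thus $K_{p,1}$ is the closure of $\sigma_1\cdots\sigma_{p-1}$ along $K$, and each full twist raises $q$ by $p$. It is a long-standing question, raised by Kawauchi for the figure-eight knot and studied by Miyazaki \cite{miyazaki}, whether $K$ must be slice when $K_{p,1}$ is. Even the $(2,1)$-cable of the figure-eight knot was shown to be non-slice only recently \cite{dkmps}. Our main result answers the two symplectic forms of the question for all knots.

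\begin{theorem}\label{thm:main}
Let $K$ be a knot and let $p\ge2$, $q\ge1$ be coprime.
\begin{enumerate}
\item $K_{p,q}$ is complex slice if and only if $q=1$ and $K$ is complex slice.
\item $K_{p,q}$ is Lagrangian slice if and only if $q=1$ and $K$ is Lagrangian slice.
\end{enumerate}
\end{theorem}

This is a statement about knot types. The representative that bounds the disc is not assumed to be a standard cable of a representative of $K$, and nothing is assumed about the contact topology of $K$.

The closest earlier result that we know is Orevkov's \cite{orevkov}: the summands of a quasipositive connected sum are quasipositive. Since the slice genus is additive for quasipositive knots, the summands of a complex slice knot are complex slice. We add the Lagrangian counterpart.

\begin{theorem}\label{thm:sum}
If $K_1\#K_2$ is Lagrangian slice, then so are $K_1$ and $K_2$.
\end{theorem}

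Together these results give the following, by induction.

\begin{corollary}
Suppose that a knot is built from $K_1,\dots,K_r$ by repeatedly forming connected sums and cables with $q>0$. If it is complex (respectively, Lagrangian) slice, then so is every $K_i$, and every cabling used has $q=1$.
\end{corollary}

The proof of Theorem \ref{thm:main} is best organized around a statement on surgeries. On the boundary of a solid torus in $S^3$, the meridian has slope $\infty$ and the Seifert longitude has slope $0$, so $K_{p,q}$ has slope $q/p$. The \emph{slope} of a convex torus is that of its dividing curves. All surgery slopes are measured from the Seifert framing.

\begin{proposition}\label{pro:descent}
Let $V$ be a solid torus in the standard contact $S^3$, with core of type $K$ and with convex boundary of finite slope $s<q/p$. Let $\Lambda\subset\operatorname{int}V$ be a Legendrian $(p,q)$-cable of the core with $\tb(\Lambda)<pq$. Suppose that some contact surgery of slope $pq$ on $\Lambda$ is weakly fillable. Then $K$ has a Legendrian representative with $\tb=\lfloor s\rfloor$ whose transverse push-off, for one of the two orientations, is quasipositive.
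\end{proposition}

Here a transverse knot is called quasipositive if it is transversely isotopic to the closure of a quasipositive braid. Reducible surgeries on cables have been used in contact topology before, by Etnyre--Honda \cite{eh01}, Lidman--Sivek \cite{ls} and Yasui \cite{yasui}, in the case of Legendrian surgery. Ours are positive contact surgeries, whose fillings were studied in \cite{cet,mt}.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Review of known techniques}

Slopes lie on the circle $\mathbb R\cup\{\infty\}$, which we orient in the increasing direction. We write $[a,b]$ for the oriented arc from $a$ to $b$; it may pass through $\infty$. Two slopes are \emph{adjacent} if they have representatives meeting once. The chords that join adjacent slopes (the Farey graph) do not cross each other.

\medskip\noindent
\textbf{(A) Solid tori} (Giroux \cite{giroux}, Honda \cite{honda}). Let $N$ be a tight solid torus with meridian $m$ and convex boundary of slope $s$. For each rational or infinite slope in $(m,s]$, the interior of $N$ contains a boundary-parallel convex torus of that slope with two dividing curves.

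Suppose that $\partial N$ has two dividing curves, and let
\[
m=a_0,\ a_1,\ \dots,\ a_k=s
\]
be the shortest increasing path in the Farey graph along $[m,s]$. Then $N$ consists of a solid torus of slope $a_1$, which has only one tight structure, and basic slices from $a_i$ to $a_{i+1}$ for $1\le i<k$. Each slice has a sign. A convex torus between two basic slices of opposite signs is called \emph{mixed}.

\medskip
Let $L$ be a Legendrian knot with $\tb(L)=n$, for any contact structure on $S^3$, and let $m>n$ be rational. A \emph{positive surgery of slope $m$} on $L$ replaces a standard neighborhood of $L$ by a tight solid torus with meridian $m$ and boundary slope $n$. We call the surgery \emph{pure} if all signs in this solid torus agree, which includes the case when there are none. For a suitable orientation of $L$, a pure surgery is the contact $(m-n)$-surgery in which all stabilizations are negative; see \cite{conway}.

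\medskip\noindent
\textbf{(B) Fillings of positive surgeries} (Mark--Tosun \cite{mt}; part (iv) is due to Conway--Etnyre--Tosun \cite{cet}).
\begin{enumerate}
\item[(i)] If the transverse push-off of a Legendrian knot in the standard $S^3$ bounds a symplectic disc in $B^4$, then for every integer $r>0$ the knot has a weakly fillable pure surgery of slope $r$. (One blows up $r$ points of the disc and removes a neighborhood of its proper transform.)
\item[(ii)] If a pure positive surgery on $L\subset(S^3,\xi)$ is weakly fillable, then the transverse push-off of $L$, suitably oriented, bounds a symplectic disc in a weak filling of $(S^3,\xi)$. Consequently $\xi$ is standard and the push-off is quasipositive.
\item[(iii)] A smoothly slice Legendrian knot with $\tb=-1$ and quasipositive push-off bounds a Lagrangian disc \cite[Corollary 2.10]{mt}.
\item[(iv)] If a Legendrian knot in the standard $S^3$ bounds a Lagrangian disc, then its contact $(+1)$-surgery is exactly fillable. If that surgery is strongly fillable, then the knot bounds a Lagrangian disc.
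\end{enumerate}

\noindent
\textbf{(C) Splitting along spheres} (Eliashberg \cite{el90}). If a contact connected sum is weakly fillable, then so are its summands.

\medskip\noindent
\textbf{(D) Splitting along mixed tori} (Christian--Menke \cite{cm}). Let $Y$ be a closed contact manifold containing a mixed torus of slope $a$, whose two basic slices run from $a^-$ to $a$ and from $a$ to $a^+$. For a slope $b$ adjacent to $a$, let $Y(b)$ be the result of cutting $Y$ along the torus and gluing to each side the tight solid torus with meridian $b$. If $Y$ is a weakly fillable rational homology sphere, then for some such $b\notin[a^-,a^+]$ every component of $Y(b)$ is weakly fillable. If $Y$ is exactly fillable, then for some such $b$ every component of $Y(b)$ is strongly fillable.

\medskip
In (C) and (D), the cited theorems produce a symplectic manifold whose boundary may be disconnected. The forms above follow by capping off the unwanted boundary components \cite{el04,etnyre}.

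\medskip\noindent
\textbf{(E) Concordance invariants.} If $K_{p,q}$ is smoothly slice, with $p\ge2$ and $q\ge1$, then $q=1$ and every Legendrian representative of $K$ has $\tb\le-1$. Indeed, by Hom's cabling formulas \cite{hom}, $\varepsilon(K_{p,q})=0$ forces $\varepsilon(K)=0$. It follows that $\tau(K)=0$ and $0=\tau(K_{p,q})=(p-1)(q-1)/2$. Finally $\tb\le2\tau-1$ by \cite{plam}.

\subsection{Proof of Proposition \ref{pro:descent}}

We will have no control over the signs in the surgery that arises, so we begin by removing the word `pure' from (B)(ii).

\begin{lemma}\label{lem:signs}
Let $L$ be a Legendrian knot for a contact structure $\xi$ on $S^3$. If some positive surgery on $L$ is weakly fillable, then so is some pure positive surgery on $L$. Hence $\xi$ is standard, and $L$ has a quasipositive push-off for one of its orientations.
\end{lemma}

\begin{proof}
Put $n=\tb(L)$. Among the weakly fillable positive surgeries on $L$, choose one for which the path $m=a_0,\dots,a_k=n$ of (A) is as short as possible. Suppose that this surgery is not pure. Then for some $i$ with $2\le i\le k-1$, the torus of slope $a_i$ is mixed. In particular $k\ge3$. For an integer $m$, the path $m,\infty,n$ shows that $k\le2$. So $m\ne0$, the surgered manifold is a rational homology sphere, and (D) applies. It provides a slope $b\notin[a_{i-1},a_{i+1}]$ adjacent to $a_i$.

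We claim that $b\notin[m,n]$. If $b$ were one of the $a_j$, then $|i-j|\ge2$ and the edge $a_ib$ would shorten the path. If $b$ were strictly between $a_j$ and $a_{j+1}$, then neither of these is $a_i$, and the edges $a_ib$ and $a_ja_{j+1}$ would cross. Both are impossible. Therefore $b$ lies on the complementary arc, which means that it is a rational number with $n<b<m$.

Consider the component of $Y(b)$ that contains the exterior of $L$. It is the union of that exterior and a solid torus with meridian $b$ and boundary slope $n$. It is weakly fillable, so the solid torus is tight. Thus it is a weakly fillable positive surgery on $L$. But the increasing path $b,a_i,a_{i+1},\dots,a_k$ has length $k-i+1<k$, contrary to our choice.

The last sentence of the lemma is now (B)(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:descent}]
Let $E=S^3\setminus\operatorname{int}V$. We may perform the given surgery inside $\operatorname{int}V$, so that it does not affect $E$. The slope $pq$ is the framing that the cabling torus gives to $\Lambda$. By Gordon \cite{gordon}, the surgery therefore turns $V$ into the connected sum of a lens space and a solid torus, and the meridian of this solid torus has slope $q/p$ on $\partial V$.

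Make the connected sum sphere convex by a small perturbation. By tightness it has a single dividing curve, so it exhibits the surgered manifold as a contact connected sum. By (C), the summand
\[
Y=E\cup N
\]
is weakly fillable. Here $N$ is a tight solid torus with meridian $q/p$ and convex boundary of slope $s$.

Let $n=\lfloor s\rfloor$. Since $n\le s<q/p$, the arc from $q/p$ to $s$ passes first through $\infty$ and then through $n$. By (A), $N$ contains a concentric solid torus $N'$ whose boundary is convex with two dividing curves of slope $n$. Remove $N'$ from $Y$ and glue in the tight solid torus with meridian $\infty$ and boundary slope $n$. This produces $S^3$ with some contact structure $\xi$. The new solid torus is a standard neighborhood of a Legendrian knot $L$ of type $K$ with $\tb(L)=n$.

By construction, $Y$ is a positive surgery of slope $q/p$ on $L$. Lemma \ref{lem:signs} shows that $\xi$ is standard and that $L$ is the representative we need.
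\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $K_{p,q}$ is complex slice or Lagrangian slice. By (E) we have $q=1$, and $K$ has no Legendrian representative with $\tb\ge0$.

Let $V\subset S^3$ be any solid torus with core $K$ and convex boundary. Its slope is finite, by tightness. If the slope were non-negative, then by (A) the torus $V$ would contain a standard neighborhood of a Legendrian core with $\tb=0$. Hence
\begin{equation}\label{eq:negative}
\text{every such $V$ has negative slope.}
\end{equation}

\emph{The complex case.} Take a transverse representative of $K_{p,1}$ that bounds a symplectic disc, and let $\Lambda$ be a Legendrian approximation of it. Then $\tb(\Lambda)\le-1$. By (B)(i), a surgery of slope $p$ on $\Lambda$ is weakly fillable. Choose a solid torus $V$ whose interior contains $\Lambda$ as a $(p,1)$-cable of the core $K$, and perturb $\partial V$ to be convex. By \eqref{eq:negative} its slope is less than $1/p$, so Proposition \ref{pro:descent} shows that $K$ is quasipositive. (Quasipositivity of a knot type does not depend on its orientation.) The slice genus of a quasipositive knot equals $\tau$ \cite{plam}, and we saw in (E) that $\tau(K)=0$. Thus $K$ is complex slice.

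\emph{The Lagrangian case.} Let $\Lambda$ be a representative of $K_{p,1}$ that bounds a Lagrangian disc. Its push-off bounds a symplectic disc. So $K$ is slice by the previous case, and a surgery of slope $p$ on $\Lambda$ is weakly fillable.

This time we choose $V$ with more care. As $\tb(\Lambda)=-1$, the contact planes twist $-(p+1)$ times along $\Lambda$ relative to the cabling torus. This number is negative, so the torus can be made convex while keeping $\Lambda$ on it, and then $\Lambda$ meets the dividing set in $2(p+1)$ points \cite{honda}. By \eqref{eq:negative}, the dividing set consists of $2k$ curves of some slope $-a/b$, where $k,a,b$ are positive integers and $a,b$ are coprime. A curve of slope $1/p$ meets each of them at least $pa+b$ times. Hence
\[
k(pa+b)\le p+1,
\]
and so $k=a=b=1$. Push the torus slightly outward in its invariant neighborhood. It then bounds a solid torus $V$ of slope $-1$ with $\Lambda$ in its interior.

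Proposition \ref{pro:descent} now yields a Legendrian representative of $K$ with $\tb=-1$ and a quasipositive push-off. Since $K$ is slice, (B)(iii) shows that this representative bounds a Lagrangian disc.

\emph{The converses} are standard. If $K$ bounds a symplectic disc, then $p$ parallel copies of the disc are symplectic and are bounded by the $0$-framed $p$-strand parallel of $K$. Inserting the positive crossings $\sigma_1\cdots\sigma_{p-1}$ attaches $p-1$ symplectic bands, and gives a symplectic disc for $K_{p,1}$.

If $L$ bounds a Lagrangian disc, then there is a Lagrangian concordance from the $\tb=-1$ unknot to $L$. Taking Legendrian satellites preserves Lagrangian concordance \cite{cns}. Use the positive braid $\sigma_1\cdots\sigma_{p-1}\Delta^2$ as the pattern; its full twist compensates for the contact framing $-1$. The satellite of the unknot is again the $\tb=-1$ unknot, and the satellite of $L$ has type $K_{p,1}$. \qed

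\subsection{Proof of Theorem \ref{thm:sum}}

Let $\Lambda$ be a representative of $K_1\#K_2$ that bounds a Lagrangian disc. By Etnyre--Honda \cite{eh03}, $\Lambda=L_1\#L_2$ with $L_i$ of type $K_i$, and $\tb(L_1)+\tb(L_2)=-2$. Both $K_i$ are slice by Orevkov's theorem, so $\tb(L_1)=\tb(L_2)=-1$. Let $E_i$ be the complement of a standard neighborhood of $L_i$.

We view the connected sum as a satellite. Take the $\tb=-1$ unknot $U$ with two small, unlinked $\tb=-1$ meridians $c_1$ and $c_2$. Replace a standard neighborhood $N(c_i)$ by $E_i$, matching the Seifert longitude of $L_i$ with the meridian of $c_i$ and vice versa. The result is the standard $S^3$, with $U$ turned into $\Lambda$. Therefore the contact $(+1)$-surgery on $\Lambda$ is
\[
Y=E_1\cup Z\cup E_2,
\]
where $N(c_1)\cup Z\cup N(c_2)$ is the contact $(+1)$-surgery on $U$, that is, the tight $S^1\times S^2$.

The piece $Z$ is a thickened torus. In the coordinates of $\partial E_1$, both $N(c_i)$ have meridian $0$, and the boundary slopes of $Z$ are $1$ on the side of $E_2$ and $-1$ on the side of $E_1$. A boundary-parallel convex torus of slope $0$ in $Z$ would give an overtwisted disc in $S^1\times S^2$. So $Z$ is minimally twisting, and it consists of basic slices from $1$ to $\infty$ and from $\infty$ to $-1$.

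Evaluate the relative Euler class of $Z$ on an annulus of slope $\infty$ whose boundary consists of ruling curves. Each slice contributes $\pm1$, according to its sign \cite{honda}. On the other hand, the annulus can be chosen away from the surgery, inside $S^3\setminus U$. There its boundary components are unknots with $\tb=-1$, so their rotation numbers vanish, and the total is zero. Hence the two signs are opposite and the torus of slope $\infty$ is mixed.

By (B)(iv), $Y$ is exactly fillable, so (D) applies. The only slope adjacent to $\infty$ that lies outside the arc $[1,-1]$ is $b=0$. The two components of $Y(0)$ are obtained from $E_1$ and $E_2$ by attaching tight solid tori with meridian $0$. In other words, they are the contact $(+1)$-surgeries on $L_1$ and $L_2$. They are strongly fillable, so $L_1$ and $L_2$ bound Lagrangian discs by (B)(iv). \qed

\section{Remarks and examples}\label{sec:remarks}

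Theorem \ref{thm:main} detects the absence of a disc in cases where the left column of the Homfly polynomial is exactly where a disc would put it.

\begin{example}
Let $J$ be the $2$-twisted, positively clasped Whitehead double of the right-handed trefoil. It is algebraically slice, but it is not slice, since its Rasmussen invariant is $2$ \cite{ho}.

Take two oppositely oriented parallel copies of the $\tb=1$ trefoil front and insert two extra crossings between them. This link has $\tb=-2$. It has an oriented ruling, namely the union of rulings of its components. One Lagrangian saddle creates the clasp and gives a front of $J$ with $\tb=-1$. Oriented rulings exist precisely when $2$-graded augmentations do \cite{leverson}, and augmentations pass upward along exact Lagrangian cobordisms \cite{ehk}. So this front of $J$ has an oriented ruling.

The same reasoning applies to its satellite with pattern $\sigma_1\cdots\sigma_{p-1}\Delta^2$. That knot has $\tb=-1$, and it arises from the $p$-component satellite with pattern $\Delta^2$ by saddles of the form $\sigma_i\to\sigma_i^2$. The construction can be repeated.

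By Rutherford's theorem, every knot obtained from $J$ by a sequence of $(p,1)$-cablings thus has its left column at $v^0$, and that column counts rulings. Each of these knots is algebraically slice, and has a braid representative with $w-n+1=0$ for which the lower MFW estimate is sharp. Yet none of them is quasipositive. Their maximal self-linking number is $-1$, so a quasipositive one would be complex slice, and Theorem \ref{thm:main} would make $J$ slice.
\end{example}

\begin{remark}
It is conjectured that a slice knot with maximal self-linking number $-1$ is quasipositive. See Breen--Zupan \cite{bz} for a special case, \cite{cns} for the Legendrian version, and Iida--Suzuki \cite{is} for the analogous theorem on Seifert surfaces. If $K$ has a transverse representative with $\slk=-1$, then its $(p,1)$-cable has one with $\slk=-p+(p-1)=-1$. By Theorem \ref{thm:main}, the conjecture would therefore settle the smooth cabling question for every such $K$. Equivalently, a non-slice $K$ of this kind with a slice $(p,1)$-cable would refute the conjecture.
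\end{remark}

\begin{remark}
The results above fall short of a general theorem on satellites, in three ways.

First, we do not treat $q<0$. The reducing slope $pq$ is then negative and (B)(i) gives nothing. Yasui's examples \cite{yasui} show that $(p,-1)$-cables can behave quite differently.

Second, the proof needs a surgery on the pattern after which $\partial V$ compresses. By Gabai \cite{gabai} and Scharlemann \cite{scharlemann} such patterns are rare, and a general closed braid is not one of them.

Third, we do not decide whether a quasipositive cable of positive slice genus must have a quasipositive companion. In that case the reducing sphere is replaced by a surface of higher genus, to which (C) does not apply.
\end{remark}

\end{document}
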